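\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\parskip=\medskipamount
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lax}{\mathfrak{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\HH}{\mathbb{H}}

\title{\bf The classical Yangian of Auxiliary Field Sigma Models at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The non-local charges of integrable sigma models and of their auxiliary field deformations are known to satisfy the lowest Yangian relations once the limits of integration are suitably ordered. This yields a Yangian only if the Jacobi identity holds, and we show that in the principal chiral model the ordering violates it at level four. We replace the ordering by a cutoff in which the spectral parameter runs to a double pole of the twist one-form. The cut-off monodromy matrix is a smooth observable with unambiguous Poisson brackets, and it obeys Sklyanin's relation exactly, before the cutoff is removed. We obtain the full classical Yangian, in closed form and with algebraically independent generators, for every simple Lie algebra including $\mathfrak{sl}(2)$. The result covers the auxiliary field deformations of principal chiral, non-Abelian T-dual, Yang-Baxter, $\lambda$, symmetric-space and $\mathbb{Z}_N$-coset models. With a Wess-Zumino term Sklyanin's relation persists in a logarithmic spectral parameter, but no invariant endpoint prescription makes the tower of charges a Poisson algebra.
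\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

A symmetry constrains a theory through the algebra of its generators as much as through their conservation. In two-dimensional integrable sigma models the generators include non-local charges \cite{LP,BIZZ}, and their algebra is expected to be a classical limit of Drinfeld's Yangian \cite{Drinfeld}. The usual evidence is that the two lowest charges satisfy the Serre relations. This was shown for the principal chiral model (PCM) in \cite{MacKay}, for a two-parameter deformation of it, including the case of $\mathfrak{su}(2)$, in \cite{ISST}, and for symmetric spaces in \cite{KLM}.

Bielli, Ferko, Galli and Tartaglino-Mazzucchelli \cite{BFGT} recently extended the construction of Brezin, Itzykson, Zinn-Justin and Zuber (BIZZ) to a pair of currents. They proved the first Serre relation for a broad class of current algebras with $\g\neq\mathfrak{sl}(2)$. Their theorem applies to auxiliary field (AF) sigma models \cite{FS,BFST}, which are infinite families of integrable deformations containing $T\overline{T}$ and root-$T\overline{T}$. It has since been applied to the AF $\lambda$-model \cite{FMS}.

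These computations leave a gap. The current algebra contains $\delta'$ terms, so the bracket of two non-local charges depends on the order in which the limits of integration are removed. The resulting operation need not satisfy the Jacobi identity, and without that identity the Serre relations do not control the higher charges. De Vega, Eichenherr and Maillet \cite{dVEM} found that it does fail for the monodromy matrix of the PCM. Maillet's symmetric prescription \cite{Maillet} restores it only in a weak sense, in which each nested bracket is regularised separately.

More is known in special cases. For the PCM, Duncan, Nicolai and Niedermaier \cite{DNN} proposed a treatment of the contact terms, based on a retarded monodromy matrix, which leads to Sklyanin's bracket (see the accounts in \cite{BKL,KLT}). A cubic algebra of $O(N)$ charges was given in \cite{AABZ}, and a class of regularisable $r$-matrices was studied in \cite{STS}. Para-complex cosets admit an ultralocal Lax connection, and hence a Yangian \cite{DKLMV}. For a system related to the Klim\v{c}\'{\i}k model, Sklyanin's bracket was obtained from a classical limit whose existence was checked to fifth order \cite{BKL}.

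In this work we close the gap for all the models of \cite{BFGT,FMS}, and for others, by regularising the observables and leaving the canonical bracket untouched. Let $u$ be a primitive of the twist function. We cut off the monodromy by the replacement $u\to u+\theta(\sigma)$, where $\theta$ vanishes in the bulk of an interval and diverges at its ends. The resulting matrix $T_\theta(u)$ is a smooth observable, and for every such cutoff
\begin{equation}
\{T_{\theta,1}(u),T_{\theta,2}(v)\}=\frac{[\,T_{\theta,1}(u)\,T_{\theta,2}(v),\,C_{12}\,]}{u-v}\,,
\end{equation}
with $C_{12}$ the split Casimir. All nested brackets therefore converge under a single removal of the cutoff, and the limit satisfies the Jacobi identity.

The idea is adapted from Korotkin and Samtleben \cite{KS}. They observed that in dimensionally reduced gravity the position dependence of the spectral parameter, which is dictated there by the dilaton, removes the endpoint ambiguity. Spacetime-dependent spectral parameters also arise in theories with spacetime-dependent couplings \cite{HLT,KSWY}, and the primitive of the twist function is familiar from that setting and from \cite{KLT}. Our models have constant couplings and no dilaton. The new point is that a shift of $u$ by an \emph{arbitrary} function of $\sigma$ is compatible with their Maillet bracket, and so can serve as a regulator.

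In Section \ref{sec:BIZZ} we recall the generalised BIZZ tower and express all of it through the monodromy matrix.\\
\indent In Section \ref{sec:Yangian} we prove the exact Sklyanin relation and derive the algebra of charges at every level. We also determine when an endpoint prescription satisfies the Jacobi identity.\\
\indent In Section \ref{sec:AFSM} we verify the hypotheses for AF sigma models and compare the outcome with the ordering used in \cite{BFGT}.\\
\indent Section \ref{sec:conclusions} discusses the scope of the results. Appendix \ref{app:A} fixes notation, and Appendices \ref{app:B} and \ref{app:C} contain the remaining computations.

\section{Generalised BIZZ charges and the monodromy matrix}\label{sec:BIZZ}

Throughout, $\g$ is a complex simple Lie algebra or a real form of one. We use the tensor notation of Appendix \ref{app:A}, with $C=C_{12}$, $\delta=\delta(\sigma-\sigma')$ and $\delta'=\partial_\sigma\delta(\sigma-\sigma')$.

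\subsection{Short review of the generalised BIZZ construction}

The construction of \cite{BFGT} starts from $\g$-valued one-forms with
\begin{equation}
\dd A+\tfrac12[A,A]=0\,,\qquad \dd{\star B}=0\,,\qquad [A,A]=[B,B]\,,\qquad [A,\star B]=0\,.
\end{equation}
The connection $(A+z\,{\star B})/(1-z^2)$ is then flat, and the currents
\begin{equation}\label{tower}
\begin{gathered}
J^{(0)}=\beta B\,,\qquad J^{(1)}=\star A+\tfrac{1}{2\beta}[B,\chi^{(0)}]\,,\qquad
J^{(2)}=B+\tfrac1{2\beta}[\star A,\chi^{(0)}]+[B,\chi^{(1)}]\,,\\
J^{(n)}=J^{(n-2)}+[\star A,\chi^{(n-2)}]+[B,\chi^{(n-1)}]\qquad(n\geq3)
\end{gathered}
\end{equation}
are conserved. Here $\chi^{(n)}(\sigma)=\int_{-\infty}^\sigma J^{(n)}_\tau$, and the charges are $Q^{(n)}=\chi^{(n)}(+\infty)$.

Only $A_\sigma$ and $B_\tau$ enter the charges, and from now on we call these components $A$ and $B$. The current algebras for which \cite{BFGT} obtains the Yangian relations are
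\begin{equation}\label{current}
\begin{aligned}
\{B_1(\sigma),B_2(\sigma')\}&=m_1[C,B_1]\,\delta+m_2\,C\,\delta'\,,\\
\{B_1(\sigma),A_2(\sigma')\}&=m_1[C,A_1]\,\delta+m_4\,K_{12}(\sigma')\,\delta'\,,\\
\{A_1(\sigma),A_2(\sigma')\}&=[C,m_5A_1+m_6B_1]\,\delta+m_7\,C\,\delta'\,,
\end{aligned}
\end{equation}
with $\beta=1/m_1$ and with a symmetric tensor $K$ subject to an algebraic condition. In all the examples $K=C$, except for symmetric spaces. The theorem of \cite{BFGT} states that $Q^{(0)}$ and $Q^{(1)}$ transform in the adjoint representation and satisfy the first Serre relation. It uses an ordering in which the integrals over $B$ extend beyond those over $A$.

\subsection{A generating function for the tower}

For a Lax matrix $\Lax$ we define the transport matrix by $\partial_\sigma T(\sigma,\sigma')=-\Lax(\sigma)T(\sigma,\sigma')$ and $T(\sigma,\sigma)=1$. The monodromy is $T=T(+\infty,-\infty)$.

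\begin{prop}\label{prop:BIZZ}
Let $\Lax=(A+zB)/(1-z^2)$ and $x=1/z$. Then
\begin{equation}\label{genfun}
\frac{x}{2\beta}\,Q^{(0)}+\sum_{n\geq1}x^{n+1}Q^{(n)}=\tfrac12\,x(1-x^2)\,\partial_xT\;T^{-1}\,.
\end{equation}
\end{prop}
\begin{proof}
Put $\chi=\frac{x}{2\beta}\chi^{(0)}+\sum_{n\geq1}x^{n+1}\chi^{(n)}$. The $\tau$-components of \eqref{tower} are the Taylor coefficients of
\[
(1-x^2)\,\partial_\sigma\chi=\tfrac12x(1+x^2)B+x^2A+[xB+x^2A,\chi]\,.
\]
Since $\Lax=-(xB+x^2A)/(1-x^2)$, this reads $\partial_\sigma\chi+[\Lax,\chi]=-\frac12x(1-x^2)\partial_x\Lax$. With $\Psi=T(\sigma,-\infty)$, the function $\frac12x(1-x^2)\partial_x\Psi\,\Psi^{-1}$ solves the same equation and also vanishes at $\sigma=-\infty$.
\end{proof}

The BIZZ charges and the Taylor coefficients of $\log T$ are thus related by an invertible, triangular, polynomial change of variables. It suffices to find the algebra of $T$.

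\section{Classical Yangians at all levels}\label{sec:Yangian}

\subsection{Short review of the Yangian's Sklyanin realisation}

Consider the group of formal series $T(u)=e^{q(u)}$, where $q(u)=\sum_{n\geq0}q_n\,u^{-n-1}$ and $q_n=q_n^A\,t_A\in\g$. The classical Yangian $Y_{\rm C}(\g)$ is the polynomial algebra in the $q_n^A$ with the bracket
\begin{equation}\label{Sklyanin}
\{T_1(u),T_2(v)\}=\frac{[\,T_1(u)\,T_2(v),\,C\,]}{u-v}
\end{equation}
and the coproduct given by matrix multiplication. The Jacobi identity holds because $C/(u-v)$ solves the classical Yang-Baxter equation. This Poisson-Hopf algebra is the classical limit of Drinfeld's Yangian \cite{KWWY}.

The relations of the first realisation are consequences of \eqref{Sklyanin}. They consist of $\{q_0^A,q_n^B\}=f^{AB}{}_C\,q_n^C$ for $n=0,1$ and of the two Serre relations
\begin{align}
f_D{}^{AB}\{q_1^C,q_1^D\}+\text{cyclic in }ABC&=\tfrac14\,a^{ABC}{}_{PQR}\,q_0^Pq_0^Qq_0^R\,,\label{Serre1}\\
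f_E{}^{AB}\{\{q_1^C,q_1^D\},q_1^E\}+(AB\leftrightarrow CD)&=\tfrac14\,a^{ABE}{}_{PQR}\,f_E{}^{CD}\,q_0^Pq_0^Qq_1^R+(AB\leftrightarrow CD)\,,\label{Serre2}
\end{align}
where $a^{ABC}{}_{PQR}=f^A{}_{PI}f^B{}_{QJ}f^C{}_{RK}f^{IJK}$. We derive them in Appendix \ref{app:Serre}, including the case of $\mathfrak{sl}(2)$, where only \eqref{Serre2} has content.

\subsection{A class of Lax matrices with exact Yangian brackets}

Fix a half-plane $\HH=\{\operatorname{Re}u>\rho\}$ with $\rho>0$. We consider Lax matrices with the following properties.
\begin{enumerate}
\item[(i)] $\Lax(\sigma;u)=\sum_ih_i(u)\,O_i(\sigma)$ is a finite sum. The $O_i$ are local $\g$-valued fields, and the $h_i$ are holomorphic on $\HH$ with $|h_i(u)|\leq c/|u|$.
\item[(ii)] For $u\neq v$ the bracket has the Maillet form
\begin{equation}\label{Maillet}
\begin{aligned}
\{\Lax_1(\sigma;u),\Lax_2(\sigma';v)\}={}&[R_{12}(\sigma;u,v),\Lax_1(\sigma;u)]\,\delta-[R_{21}(\sigma;v,u),\Lax_2(\sigma;v)]\,\delta\\
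&-\bigl(R_{12}(\sigma';u,v)+R_{21}(\sigma;v,u)\bigr)\,\delta'\,.
\end{aligned}
\end{equation}
The matrix $R$ may depend on the fields. It is smooth in $\sigma$ and holomorphic for $u\neq v$.
\item[(iii)] With the limit locally uniform in $\sigma$,
\begin{equation}\label{sym}
\partial_uR_{12}(\sigma;u,v)=\partial_vR_{21}(\sigma;v,u)\,,\qquad
\lim_{t\to+\infty}R_{12}(\sigma;u+t,v+t)=\frac{C}{u-v}\,.
\end{equation}
\end{enumerate}
In the applications, (iii) is what singles out $u$ as the primitive of the twist function.

A \emph{profile} on a bounded interval $I=(\sigma_-,\sigma_+)$ is a smooth function $\theta:I\to[0,\infty)$ which equals $\exp(1/|\sigma-\sigma_\pm|)$ in some neighbourhood of $\sigma_\pm$. Define
\begin{equation}
\Lax_\theta(\sigma;u)=\Lax\bigl(\sigma;u+\theta(\sigma)\bigr)\quad\text{on }I\,,\qquad \Lax_\theta=0\quad\text{outside }I\,,
\end{equation}
and let $T_\theta(u)$ be the monodromy of $\Lax_\theta$.

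\begin{thm}\label{thm:main}
Assume {\rm(i)--(iii)}. For every profile $\theta$ and all $u,v\in\HH$, the functional derivatives of $T_\theta(u)$ are smooth and compactly supported, and
\begin{equation}\label{exact}
\{T_{\theta,1}(u),T_{\theta,2}(v)\}=\frac{[\,T_{\theta,1}(u)\,T_{\theta,2}(v),\,C\,]}{u-v}\,.
\end{equation}
Matrices built from profiles on disjoint intervals Poisson commute.
\end{thm}

Three comments may help before the proof.
\begin{enumerate}
\item The left-hand side of \eqref{exact} pairs a distribution with test functions. No prescription is needed to evaluate it.
\item Dividing space into cells, with one profile on each, gives an exactly ultralocal lattice Sklyanin algebra inside the non-ultralocal field theory. The product of neighbouring cell matrices realises the coproduct.
\item If the $O_i$ are supported where $\theta=0$, then $T_\theta(u)$ equals the conserved monodromy. The cutoff then changes only its functional derivative.
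\end{enumerate}
The proof first checks smoothness, then reduces the bracket to a single integral, and finally shows that the integrand is a total derivative.

\begin{proof}
By regrouping terms we may take the $h_i$ to be linearly independent. By continuity we may take $u\neq v$.

\textbf{Smoothness.} Cauchy's estimate gives $h_i^{(m)}(u+t)=O(t^{-m-1})$ as $t\to+\infty$. At a small distance $d$ from an endpoint, each derivative of $\theta$ is $\theta$ times a polynomial in $1/d$. By the chain rule, each $\sigma$-derivative of $h_i(u+\theta)$ is therefore $O(d^{-p}e^{-1/d})$ for some $p$. Thus $h_i(u+\theta)$, extended by zero, is smooth and compactly supported. The first claim follows from
\begin{equation}\label{variation}
\delta T_\theta(u)=-\sum_i\int\dd\sigma\;h_i(u+\theta)\;T_\theta(\sigma_+,\sigma)\,\delta O_i(\sigma)\,T_\theta(\sigma,\sigma_-)\,.
\end{equation}
The last claim follows as well, since the brackets of the $O_i$ are supported at $\sigma=\sigma'$.

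\textbf{Reduction to one integral.} Abbreviate $R_{12}=R_{12}(\sigma;u,v)$ and $R_{21}=R_{21}(\sigma;v,u)$, and put
\begin{equation}
r=\tfrac12(R_{12}-R_{21})\,,\qquad S=R_{12}+R_{21}\,,\qquad U=[R_{12},\Lax_1]-[R_{21},\Lax_2]-\partial_\sigma r\,.
\end{equation}
Here $\partial_\sigma$ is taken at fixed $u,v$. By \eqref{deltaid}, the right-hand side of \eqref{Maillet} is $U\delta-\frac12(S(\sigma)+S(\sigma'))\delta'$. This presentation of a distribution is unique. Linear independence of the $h_i$ therefore gives
\begin{equation}
\{O_{i,1}(\sigma),O_{j,2}(\sigma')\}=U_{ij}\,\delta-\tfrac12\bigl(S_{ij}(\sigma)+S_{ij}(\sigma')\bigr)\delta'\,,
\end{equation}
where $U=\sum h_i(u)h_j(v)U_{ij}$ and $S=\sum h_i(u)h_j(v)S_{ij}$. Paired with test functions $\phi(\sigma)$ and $\psi(\sigma')$, this distribution gives
\begin{equation}\label{pairing}
\int\dd\sigma\,\Bigl(\phi\psi\,U_{ij}+\tfrac12(\phi'\psi-\phi\psi')\,S_{ij}\Bigr)\,.
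\end{equation}
The test function in \eqref{variation} is the linear map $X\mapsto h_i\,T_\theta(\sigma_+,\sigma)\,X\,T_\theta(\sigma,\sigma_-)$. Its $\sigma$-derivative is
\[
X\mapsto T_\theta(\sigma_+,\sigma)\,\bigl(\theta'h_i'\,X+h_i\,[\Lax_\theta,X]\bigr)\,T_\theta(\sigma,\sigma_-)\,.
\]
Write $\mathbb{T}=T_{\theta,1}(u)T_{\theta,2}(v)$, and likewise for transport matrices. Summing \eqref{pairing} over $i,j$ gives
\begin{equation}\label{oneint}
\begin{gathered}
\{T_{\theta,1}(u),T_{\theta,2}(v)\}=\int_I\dd\sigma\;\mathbb{T}(\sigma_+,\sigma)\,W\,\mathbb{T}(\sigma,\sigma_-)\,,\\
W=U+\tfrac12[\Lax_1-\Lax_2,S]+\tfrac12\,\theta'\,(\partial_u-\partial_v)S\,.
\end{gathered}
\end{equation}
Every term of $W$ is evaluated at $(\sigma;u+\theta(\sigma),v+\theta(\sigma))$. The two spectral arguments differ by $u-v$, so the pole of $R$ is never met.

\textbf{The integrand is a total derivative.} Directly from the definitions,
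\begin{equation}
U+\tfrac12[\Lax_1-\Lax_2,S]=[r,\Lax_1+\Lax_2]-\partial_\sigma r\,.
\end{equation}
The first condition in \eqref{sym} gives
\begin{equation}
\tfrac12(\partial_u-\partial_v)S=\tfrac12(\partial_uR_{21}-\partial_vR_{12})=-(\partial_u+\partial_v)\,r\,.
\end{equation}
In terms of $\hat r(\sigma)=r(\sigma;u+\theta(\sigma),v+\theta(\sigma))$ we conclude that
\begin{equation}
W=-\frac{\dd\hat r}{\dd\sigma}-[\Lax_{\theta,1}+\Lax_{\theta,2},\hat r]\,.
\end{equation}
The integrand of \eqref{oneint} is thus $-\frac{\dd}{\dd\sigma}\bigl(\mathbb{T}(\sigma_+,\sigma)\,\hat r\,\mathbb{T}(\sigma,\sigma_-)\bigr)$, and the bracket equals $\mathbb{T}\,\hat r(\sigma_-)-\hat r(\sigma_+)\,\mathbb{T}$. By the second condition in \eqref{sym}, $\hat r$ tends to $C/(u-v)$ at both ends.
\end{proof}

\subsection{Removing the cutoff}

Let $\theta_k$ be any sequence of profiles with $\theta_k=0$ on $[-k,k]$. If the $h_i$ are holomorphic at $u=\infty$, we define a current $\mathcal J$ and charges $q_n$ by
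\begin{equation}
\Lax=-\frac{\mathcal J}{u}+O(u^{-2})\,,\qquad \log T(u)=q(u)=\sum_{n\geq0}\frac{q_n}{u^{n+1}}\,.
\end{equation}
To exclude relations among the charges we use one more condition.
\begin{enumerate}
\item[(iv)] There is a spanning set $\mathcal C\subset\g$, closed under scalar multiplication, with the following property. For any $X_1,\dots,X_p\in\mathcal C$, phase space contains a family of configurations, labelled by a small real $s$, on which the $O_i$ are compactly supported and affine in $s$, and $\mathcal J=s\sum_lb_l(\sigma)X_l$. The $b_l$ have unit integral and disjoint supports in increasing order.
\end{enumerate}

\begin{thm}\label{thm:limit}
Assume {\rm(i)--(iii)}, and let the $O_i$ be integrable on the line.
\begin{enumerate}
\item[\rm(a)] $T_{\theta_k}(u)\to T(u)$ uniformly on $\HH$. Every nested Poisson bracket of the $T_{\theta_k}$ converges to the corresponding nested bracket computed from \eqref{Sklyanin}, whatever the choice of profiles.
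\item[\rm(b)] Suppose that the $h_i$ are holomorphic at infinity. Then the $q_n$ are limits of smooth observables whose nested brackets converge to those of $Y_{\rm C}(\g)$. Explicitly,
\begin{equation}\label{closed}
\{q(u)\otimes1,\,1\otimes q(v)\}=\frac{\xi\eta}{2(u-v)}\Bigl(\coth\frac\xi2+\coth\frac\eta2\Bigr)C\,,
\end{equation}
where $\xi=\ad q(u)\otimes1$ and $\eta=1\otimes\ad q(v)$.
\item[\rm(c)] If {\rm(iv)} also holds, the $q_n^A$ are algebraically independent. The algebra of charges is then isomorphic to $Y_{\rm C}(\g)$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Part (a).} Both $\Lax$ and $\Lax_{\theta_k}$ are bounded in norm by $w=(c/\rho)\sum_i\|O_i\|$, and they agree on $[-k,k]$. Duhamel's formula gives
\begin{equation}
\|T_{\theta_k}(u)-T(u)\|\leq2\,e^{\int w}\int_{|\sigma|>k}w\;\longrightarrow\;0\,.
\end{equation}
Put $x=1/u$ and $y=1/v$. Since $C$ commutes with $T_1(v)T_2(v)$, the right-hand side of \eqref{Sklyanin} is
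\begin{equation}\label{divided}
-xy\,\Bigl[\frac{T_1(u)-T_1(v)}{x-y}\;T_2(v),\,C\Bigr]\,.
\end{equation}
By Theorem \ref{thm:main} and induction, every nested bracket is a polynomial in the inverse spectral parameters and in divided differences of $T_\theta$, with coefficients independent of $\theta$. Divided differences of holomorphic functions are continuous under uniform convergence, also at coinciding points. This proves (a).

\textbf{Part (b).} The monodromy is now holomorphic at $x=0$, say $T=1+\sum_{n\geq1}\tau_nx^n$. For small $\varepsilon>0$ define the smooth observables
\begin{equation}
\tau_n^{\varepsilon,k}=\frac{1}{n!\,\varepsilon^n}\sum_{l=0}^n(-1)^{n-l}\binom nl\,T_{\theta_k}\Bigl(\frac1{l\varepsilon}\Bigr)\,,\qquad T_{\theta_k}(\infty):=1\,.
\end{equation}
Let $k\to\infty$ first. By (a), their nested brackets become finite differences of nested Sklyanin brackets of $T$. By \eqref{divided} the latter are holomorphic near the origin in all variables. They vanish when any variable is zero, in agreement with the constant terms $l=0$. As $\varepsilon\to0$ the finite differences converge to Taylor coefficients, which are the nested brackets of the $\tau_n$ in $Y_{\rm C}(\g)$. Each $q_n$ is a polynomial in the $\tau_m$, so the same holds for the $q_n$.

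To obtain \eqref{closed}, multiply \eqref{Sklyanin} on the left by $T_1^{-1}T_2^{-1}$ and use $T^{-1}\delta T=\frac{1-e^{-\ad q}}{\ad q}\,\delta q$. This gives
\begin{equation}
\frac{1-e^{-\xi}}{\xi}\,\frac{1-e^{-\eta}}{\eta}\,\{q(u)\otimes1,1\otimes q(v)\}=\frac{1-e^{-\xi-\eta}}{u-v}\,C\,,
\end{equation}
which is \eqref{closed}.

\textbf{Part (c)} is proved in Appendix \ref{app:indep}.
\end{proof}

\subsection{Endpoint prescriptions and the Jacobi identity}\label{sec:prescriptions}

We now ask which other treatments of the endpoints could be consistent. Suppose that $\Lax(\sigma,z)$ is holomorphic and zero at $z=\infty$, and obeys \eqref{Maillet} in the variable $z$ with
\begin{equation}\label{twist}
R_{12}(z,w)=\frac{C}{z-w}\,\varphi(w)^{-1}\,,\qquad \varphi(z)=\varphi_0+\frac{\varphi_1}{z}+\cdots\,,\qquad\varphi_0\neq0\,.
\end{equation}
The twist function $\varphi$ is holomorphic at infinity, so $\varphi\,\dd z$ has a double pole there.

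With sharp cutoffs one meets integrals $\iint F(\sigma,\sigma')\,\delta'$ over a square. Such an integral equals $-\int\partial_\sigma F$ along the diagonal if the $\sigma$-range is slightly larger, and $\int\partial_{\sigma'}F$ if the $\sigma'$-range is. These values differ from their mean by
\begin{equation}\label{corner}
\mp\tfrac12\bigl(F(\sigma_+,\sigma_+)-F(\sigma_-,\sigma_-)\bigr)\,.
\end{equation}
The mean is \eqref{oneint} with $\theta=0$, and gives Maillet's result $[T_1T_2,r]$. The corner terms add multiples of $C\,T_1T_2$ and $T_1T_2\,C$. Accordingly, we call an \emph{invariant endpoint prescription} any bracket
\begin{equation}\label{prescription}
\{T_1(z),T_2(w)\}=f_-(z,w)\,T_1T_2\,C-f_+(z,w)\,C\,T_1T_2
\end{equation}
in which the $f_\pm$ are antisymmetric and $f_\pm-\varphi(w)^{-1}/(z-w)\in(zw)^{-1}\mathbb{C}[[z^{-1},w^{-1}]]$. This class contains every ordering of the endpoints by type of current, and every average of such orderings.

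\begin{thm}\label{thm:unique}
The bracket \eqref{prescription} satisfies the Jacobi identity on the group of series $T(z)=1+O(z^{-1})$ if and only if
\begin{equation}
\varphi_1=0\qquad\text{and}\qquad f_+=f_-=\frac{1}{u(z)-u(w)}\,,\quad\text{where}\quad u'=\varphi\,.
\end{equation}
\end{thm}

\begin{proof}
Left and right translations commute, and $[C_{12},C_{13}]=[C_{13},C_{23}]=-\Omega$ with $\Omega=[C_{12},C_{23}]$. The Jacobiator of $T_1,T_2,T_3$ is therefore proportional to
\begin{equation}
\Phi_-\,T_1T_2T_3\,\Omega-\Phi_+\,\Omega\,T_1T_2T_3\,,\qquad \Phi=f_{12}f_{23}+f_{23}f_{31}+f_{31}f_{12}\,,
\end{equation}
where $f_{ij}=f(z_i,z_j)$. Suppose that it vanishes. Setting $T=1$ gives $\Phi_+=\Phi_-$. Setting $T=e^{X/z}$ gives, to first order in $X$, the condition $\Phi_\pm\sum_iz_i^{-1}[X_i,\Omega]=0$. Since $\g$ is simple, $[X_1,\Omega]\neq0$ for $X\neq0$. Hence $\Phi_\pm=0$.

Write $f_\pm=H/(z-w)$. Then $H$ is an invertible element of $\mathbb{C}[[z^{-1},w^{-1}]]$ with $H(z,z)=1/\varphi(z)$. In terms of $\Gamma=(z-w)/H$, the equation $\Phi=0$ reads
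\[
\Gamma(z_1,z_2)=\Gamma(z_1,z_3)-\Gamma(z_2,z_3)\,.
\]
Taking the coefficient of $z_3^0$ gives $\Gamma(z,w)=u(z)-u(w)$ for a Laurent series $u\in z\,\mathbb{C}[[z^{-1}]]$. Dividing by $z-w$ and setting $w=z$ gives $u'=\varphi$. The derivative of a Laurent series has no $z^{-1}$ term, so $\varphi_1=0$. Conversely, $f=1/(u(z)-u(w))$ gives $\Phi=0$, and it is of the allowed form when $\varphi_1=0$.
\end{proof}

This sharpens the negative result of \cite{dVEM}. When a consistent prescription exists it is unique, and we show next that it is the one produced by our cutoff.

\section{Application to Auxiliary Field Sigma Models}\label{sec:AFSM}

An AF sigma model depends on an interaction function $E$ of the auxiliary fields. As in \cite{BFGT}, we assume that their algebraic equations can be solved. Dirac and Poisson brackets then agree on functions of the physical canonical variables. The spatial Lax matrix is such a function, and it does not depend on $E$ \cite{BFGT,FMS,CKO}. Our hypotheses involve only this matrix, so they can be checked for a whole family at once. We work on the line, with currents that are integrable and vanish at infinity, and we leave the asymptotic values of the fields free. The monodromy is then conserved.

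\begin{thm}\label{thm:AFSM}
Let $\g$ be simple, $\mathfrak{sl}(2)$ included, and let $E$ be any interaction function as above.
\begin{enumerate}
\item[\rm(a)] The AF principal chiral, non-Abelian T-dual, Yang-Baxter, $\lambda$, symmetric-space and $\mathbb{Z}_N$-coset models satisfy Theorem \ref{thm:main} and all of Theorem \ref{thm:limit}. Their conserved charges $q_n$ generate $Y_{\rm C}(\g)$.
\item[\rm(b)] The AF principal chiral model with Wess-Zumino term satisfies Theorems \ref{thm:main} and \ref{thm:limit}{\rm(a)}. For non-zero level, away from the conformal point, no invariant endpoint prescription makes its BIZZ tower a Poisson algebra.
\end{enumerate}
\end{thm}

The next three subsections prove this theorem.

\subsection{Models with a twist function}

\begin{prop}\label{prop:twist}
Let $\Lax(\sigma,z)$ be a finite combination of local fields, with coefficients that are holomorphic and zero at $z=\infty$. Suppose that it has a Maillet bracket with $R$ as in \eqref{twist}. Then {\rm(i)--(iii)} hold in the variable $u=\int^z\varphi$. If $\varphi_1=0$, the $h_i$ are holomorphic at infinity.
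\end{prop}
\begin{proof}
With $\zeta=\varphi_0z$ we may take $u=\zeta+\varphi_1\log\zeta+O(1/\zeta)$. For large $\rho$ and $u\in\HH$, the map $\zeta\mapsto u-\varphi_1\log\zeta-O(1/\zeta)$ is a contraction of the disc $|\zeta-u|\leq|u|/2$, which avoids the cut of the logarithm. Its fixed point defines a holomorphic inverse with $\varphi_0z(u)=u+O(\log|u|)$. This gives (i) and (ii). If $\varphi_1=0$, then $1/z$ is holomorphic in $1/u$.

Since $\partial_u=\varphi(z)^{-1}\partial_z$, we have
\begin{equation}
\partial_uR_{12}=-\frac{C}{\varphi(z)\,\varphi(w)\,(z-w)^2}=\partial_vR_{21}\,.
\end{equation}
Finally, $z(u+t)-z(v+t)=\int_v^u\dd s/\varphi(z(s+t))$ tends to $(u-v)/\varphi_0$. Hence $R$ tends to $C/(u-v)$.
\end{proof}

The proposition covers every affine Gaudin model whose twist function has a non-zero constant term, with any number of sites. The coupled sigma models of \cite{DLMV} are examples.

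\subsection{AF models with a constant Schwinger term}

\paragraph{Generalities.} Consider \eqref{current} with $K=C$ and $m_1\neq0$. Smear $B,A,A$ with test functions $X,Y,Z$. In their Jacobiator the field-dependent terms cancel. The cocycle identity for $\omega(X,Y)=\int\langle X,Y'\rangle$ leaves $(m_4m_5+m_2m_6-m_1m_7)\,\omega(X,[Y,Z])$. Any Poisson bracket of this form therefore has
\begin{equation}\label{mJacobi}
m_1m_7=m_4m_5+m_2m_6\,.
\end{equation}
We need no other restriction on the coefficients.

\paragraph{The Lax matrix.} Define
\begin{equation}\label{generalLax}
\Lax=-\frac{A+zB}{\Delta(z)}\,,\qquad \Delta=z^2+d_1z+d_0\,,\qquad \Lambda=m_1z^2+m_5z-m_6\,,
\end{equation}
with $d_1=(m_2+m_5)/m_1$ and $d_0=(m_4-m_6)/m_1$. In all the sigma models below $\Delta=z^2-1$, so this is the Lax matrix of Proposition \ref{prop:BIZZ}.

\paragraph{Poisson brackets.} By \eqref{current}, $\Delta(z)\Delta(w)\{\Lax_1(z),\Lax_2(w)\}$ equals
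\begin{equation}\label{LLleft}
\bigl(m_1(z+w)+m_5\bigr)[C,A_1]\,\delta+(m_1zw+m_6)[C,B_1]\,\delta+\bigl(m_2zw+m_4(z+w)+m_7\bigr)C\,\delta'\,.
\end{equation}
For the $R$-matrix \eqref{twist} with $\varphi=\Delta/\Lambda$, the corresponding three coefficients in \eqref{Maillet} are
\begin{equation}
\frac{\Lambda(z)-\Lambda(w)}{z-w}\,,\qquad\frac{w\Lambda(z)-z\Lambda(w)}{z-w}\,,\qquad\frac{\Lambda(z)\Delta(w)-\Lambda(w)\Delta(z)}{z-w}\,.
\end{equation}
The first two agree with \eqref{LLleft} by inspection. The third is
\[
(m_1d_1-m_5)\,zw+(m_1d_0+m_6)(z+w)+m_5d_0+m_6d_1\,,
\]
which agrees by \eqref{mJacobi}. Proposition \ref{prop:twist} therefore applies, with
\begin{equation}
\varphi_0=\frac1{m_1}\,,\qquad\varphi_1=\frac{m_2}{m_1^2}\,.
\end{equation}

\paragraph{AF-PCM, T-dual, Yang-Baxter and $\lambda$-models.} These have $m_2=m_5=m_7=0$ and $m_4=m_6-m_1$ \cite{BFGT,ISST,FMS}. With $\mu^2=m_6/m_1$ we find
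\begin{equation}
u=\frac1{m_1}\Bigl(z+\frac{1-\mu^2}{2\mu}\log\frac{z+\mu}{z-\mu}\Bigr)\,,
\end{equation}
which is meromorphic at infinity. The PCM and its T-dual have $m_1=1$ and $\mu=0$, so that $u=z+1/z$. The Yang-Baxter model has $\mu=c\eta$ and $m_1=1-c^2\eta^2\neq0$, in the notation of \cite{BFGT}. From \eqref{genfun} we get $Q^{(0)}=q_0$ and $Q^{(1)}=m_1^2\,q_1$. Thus \eqref{Serre1} reproduces the Serre relation of \cite{BFGT} with its constant $\alpha=m_1^2$.

To check (iv) with $\mathcal C=\g$, it suffices to realise $A=0$ together with any small compactly supported $B$. Let $j=g^{-1}\partial_\sigma g$, and let $\Pi$ be the $\g$-valued momentum. For the PCM and Yang-Baxter models, $(A,B)=m_1(j-\eta\mathcal R_g\Pi,\,\Pi)$, where $\mathcal R_g$ is the dressed Yang-Baxter operator. For the T-dual model with coordinate $X$, the current $A$ is minus the momentum and $B=\partial_\sigma X-[X,A]$. For the $\lambda$-model, $A$ and $B$ are independent linear combinations of the two Kac-Moody currents of the WZW phase space. In each case, prescribing $(A,B)$ leaves a first-order ordinary differential equation for $g$ or $X$. This is solvable for small compactly supported data.

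\paragraph{AF-PCM with Wess-Zumino term.} Let $\mathsf h$ and $\mathsf k$ be the coefficients of the kinetic and Wess-Zumino terms. The brackets of \cite{BFGT} give $\Lambda=(z-\mathsf k/\mathsf h)^2/\mathsf h$, and hence
\begin{equation}
u=\mathsf h\,z+2\mathsf k\,\log\Bigl(z-\frac{\mathsf k}{\mathsf h}\Bigr)+\frac{\mathsf h^2-\mathsf k^2}{\mathsf h z-\mathsf k}\,,\qquad\varphi_1=2\mathsf k\,.
\end{equation}
Sklyanin's relation holds in this variable by Proposition \ref{prop:twist}. Here $(A,B)=(j-\frac{\mathsf k}{\mathsf h}\Pi,\,\Pi-\frac{\mathsf k}{\mathsf h}j)$, and these are unconstrained when $\mathsf k^2\neq\mathsf h^2$. Appendix \ref{app:indep}, with $z$ in place of $u$, then shows that the BIZZ charges are algebraically independent. For $\mathsf k\neq0$, Theorem \ref{thm:unique} excludes every invariant endpoint prescription. This proves Theorem \ref{thm:AFSM}(b).

\subsection{AF symmetric-space and \texorpdfstring{$\mathbb{Z}_N$}{ZN}-coset models}

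\paragraph{Generalities.} Let $\g=\bigoplus_{k=0}^{N-1}\g^{(k)}$ be a non-trivial $\mathbb{Z}_N$-grading, and let $\nu$ act on $\g^{(k)}$ as $k/N$. The canonical fields $g$ and $\Pi$ obey
\begin{equation}\label{canonical}
\{\Pi_1,\Pi_2\}=[C,\Pi_1]\,\delta\,,\qquad\{\Pi_1,g_2\}=g_2\,C\,\delta\,,\qquad\{g_1,g_2\}=0\,,
\end{equation}
and $\Pi^{(0)}\approx0$ is a first-class constraint.

\paragraph{The Lax matrix.} For a coupling $\kappa\neq0$ put $e(u)=1+\kappa/u$ and
\begin{equation}\label{cosetLax}
L(u)=e(u)^{-\nu}\Bigl(j+\frac{\Pi+\kappa\,\nu j}{u}\Bigr)\,,\qquad\Lax(u)=\Ad_g\bigl(L(u)-j\bigr)\,.
\end{equation}
With $e=\lambda^{-N}$, the matrix $L$ is the Hamiltonian Lax matrix of Young's $\mathbb{Z}_N$-coset models \cite{Young,Lacroix}, up to conventions and a multiple of the constraint. The AF deformation leaves it unchanged \cite{CKO}.

The component $j^{(0)}$ cancels in the gauge transform $\Lax$. Hence $\Lax$ commutes with the constraint, and its brackets descend to the reduced phase space. For $N=2$, $\kappa=2$ and $u=(z-1)^2/(2z)$, one finds on the constraint surface
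\begin{equation}
\Lax=\frac{A+zB}{1-z^2}\,,\qquad A=-2\Ad_g\,j^{(1)}\,,\qquad B=-2\Ad_g\Pi\,.
\end{equation}
This is the symmetric-space Lax matrix of \cite{BFGT}, whose Schwinger term is field dependent.

\paragraph{Poisson brackets.} Appendix \ref{app:coset} shows that $\Lax$ obeys \eqref{Maillet} with
\begin{equation}\label{cosetR}
\begin{gathered}
R_{12}(\sigma;u,v)=\Ad_{g(\sigma)}^{\otimes2}\bigl(R^0_{12}(u,v)-R^0_{12}(\infty,v)\bigr)\,,\\
R^0_{12}(u,v)=\frac{u}{v(u-v)}\Bigl(\frac{e(u)}{e(v)}\Bigr)^{\nu_2}C\,,\qquad R^0_{12}(\infty,v)=\frac{e(v)^{-\nu_2}}{v}\,C\,.
\end{gathered}
\end{equation}
On each graded component of $C$, either $\nu_1=\nu_2=0$ or $\nu_1+\nu_2=1$. In both cases differentiation gives
\begin{equation}
\partial_uR^0_{12}(u,v)=-\frac{e(u)^{-\nu_1}\,e(v)^{-\nu_2}}{(u-v)^2}\Bigl(1+\frac{\kappa\nu_1}{u}+\frac{\kappa\nu_2}{v}\Bigr)C\,.
\end{equation}
This is symmetric under $(1,u)\leftrightarrow(2,v)$, and the subtracted term in \eqref{cosetR} does not depend on $u$. The first condition in \eqref{sym} follows. The second follows from $e\to1$ and the invariance of $C$. The coefficients in \eqref{cosetLax} are holomorphic and zero at infinity, so (i) holds.

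It remains to check (iv). Here $\mathcal J=-\Ad_g\Pi$. Take $\mathcal C=\Ad_G\bigl(\bigoplus_{k\neq0}\g^{(k)}\bigr)$, whose span is a non-zero ideal and hence all of $\g$. Given $X_l=\Ad_{g_l}Y_l$, choose $g(\sigma)$ equal to $g_l$ on the support of $b_l$ and constant at large $|\sigma|$. Then $\Pi=-s\sum_lb_lY_l$ gives the required family. This completes the proof of Theorem \ref{thm:AFSM}.

\subsection{Comparison with ordered limits of integration}\label{sec:ordering}

Consider the PCM, or any of its AF deformations. Apply the ordering of \cite{BFGT} to the whole tower, so that every integral over $B$ extends beyond every integral over $A$. Appendix \ref{app:ordering} shows that this is the prescription \eqref{prescription} with
\begin{equation}\label{ford}
f_\pm=\frac{1}{u(z)-u(w)}+\frac{z-w}{(zw-1)(z^2-1)(w^2-1)}\,,\qquad u=z+\frac1z\,.
\end{equation}
The second term changes $\{T_1,T_2\}$ by $u^{-2}v^{-2}(u^{-1}-v^{-1})^2\,[C,q_0\otimes1]$ plus terms of higher degree. Write $q_n(X)=\langle q_n,X\rangle$. The ordered bracket of $q_m$ and $q_n$ then agrees with the Yangian one for $m+n\leq3$, whereas
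\begin{equation}
\begin{aligned}
\{q_1(X),q_3(Y)\}_{\rm ord}&=\{q_1(X),q_3(Y)\}+q_0([X,Y])\,,\\
\{q_2(X),q_2(Y)\}_{\rm ord}&=\{q_2(X),q_2(Y)\}-2\,q_0([X,Y])\,.
\end{aligned}
\end{equation}
The Yangian bracket satisfies the Jacobi identity. Using \eqref{lowP} for the inner brackets, we therefore obtain
\begin{equation}\label{violation}
\{q_1(X),\{q_1(Y),q_2(Z)\}_{\rm ord}\}_{\rm ord}+\text{cyclic}=3\,q_0\bigl([[X,Y],Z]\bigr)\,,
\end{equation}
where the three charges are permuted cyclically. So the ordered bracket is not a Poisson bracket. The two Serre relations have total level two and three, which is why the computations of \cite{MacKay,ISST,BFGT} do not meet this defect. Theorem \ref{thm:limit} reproduces their relations for this model and corrects the higher ones.

\section{Conclusions}\label{sec:conclusions}

We have constructed smooth observables that obey Sklyanin's relation exactly and converge to the monodromy matrix. For AF sigma models without a Wess-Zumino term, this replaces the Serre relation of \cite{BFGT} by an isomorphism between the whole algebra of non-local charges and the classical Yangian. The result needs no ordering of limits of integration, includes $\mathfrak{sl}(2)$, and extends to $\mathbb{Z}_N$-cosets. For $R$-matrices of the form \eqref{twist}, a consistent endpoint prescription for the tower exists precisely when $\varphi\,\dd z$ has no residue at its double pole, and it is then unique.

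Two limits of scope should be stated. When $K$ in \eqref{current} is field dependent we require a Maillet bracket, which the abstract theorem of \cite{BFGT} does not, although every model treated there has one. Also, when $m_2\neq0$ the ordering of \cite{BFGT} distinguishes the $B$-integrals of different charges. It is then not of the form \eqref{prescription}, so Theorem \ref{thm:unique} does not contradict the low-level relations found there.

Several questions remain. If the twist one-form has only simple poles, as for bi-Yang-Baxter models, one would expect a trigonometric version of Theorem \ref{thm:main}, relevant to the conjecture of \cite{BKL}. The Lax matrix then does not vanish at the endpoints, so our smoothness argument does not apply. We have not treated supercosets. Finally, the ultralocal cell matrices of Theorem \ref{thm:main} may offer a starting point for a lattice quantisation.

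\appendix

\section{Conventions and useful identities}\label{app:A}

The group $G$ is connected and is taken in a faithful matrix representation. The generators obey $[t_A,t_B]=f_{AB}{}^Ct_C$, and indices are moved with the invariant form $\gamma_{AB}=\langle t_A,t_B\rangle$. We write $X_1=X\otimes1$, $X_2=1\otimes X$ and $C=\gamma^{AB}t_A\otimes t_B$. Then
\begin{equation}
[C,X_1]=-[C,X_2]=f^{AB}{}_C\,X^C\,t_A\otimes t_B\,,\qquad[C,g_1g_2]=0\,.
\end{equation}
A subscript on $q_n$ or $M_n$ is always a level and never a tensor leg. The Hodge star is fixed by $(\star X)_\tau=X_\sigma$ and $(\star X)_\sigma=X_\tau$. All fields are smooth, and we use
\begin{equation}\label{deltaid}
F(\sigma')\,\delta'=F(\sigma)\,\delta'+F'(\sigma)\,\delta\,,\qquad\partial_{\sigma'}\delta=-\delta'\,.
\end{equation}

\section{Details about the Yangian}\label{app:B}

\subsection{The Serre relations}\label{app:Serre}

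Identify $X\otimes Y$ with the operator $X\langle Y,\cdot\,\rangle$. Then $C$ is the identity, $\xi$ is left multiplication by $\ad q(u)$, and $\eta$ is right multiplication by $-\ad q(v)$. Put $M_n=\ad q_n$ and $\{q_m(X),q_n(Y)\}=\langle X,P_{mn}Y\rangle$. The right-hand side of \eqref{closed} is
\[
\Bigl(1+\frac{\xi\eta}{12}-\frac{\xi\eta(\xi^2-\xi\eta+\eta^2)}{720}+\cdots\Bigr)\frac{(\xi+\eta)\,C}{u-v}\,,\qquad
\frac{(\xi+\eta)\,C}{u-v}=-\sum_{m,n\geq0}\frac{M_{m+n}}{u^{m+1}v^{n+1}}\,.
\]
Every correction in the first factor is divisible by $\xi\eta$. Comparing coefficients gives
\begin{equation}\label{lowP}
P_{0n}=-M_n\,,\qquad P_{11}=-M_2+\tfrac1{12}M_0^3\,,\qquad P_{21}=-M_3+\tfrac1{12}\bigl(M_0M_1M_0+M_1M_0^2\bigr)\,.
\end{equation}
Since $-\langle X,M_nY\rangle=q_n([X,Y])$, the first equation says that each $q_n$ transforms in the adjoint representation.

The term $M_2$ drops out of \eqref{Serre1} by the Jacobi identity of $\g$. The relation then follows from the identity
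\[
f_D{}^{AB}(M_0^3)^{CD}+\text{cyclic}=3\,a^{ABC}{}_{PQR}\,q_0^Pq_0^Qq_0^R\,,\qquad (M_0^3)^{CD}=-f_{PE}{}^Cf_{FQ}{}^Df^{EF}{}_R\,q_0^Pq_0^Qq_0^R\,,
\]
which is proved in \cite{ISST} and in Appendix B of \cite{BFGT}. For $\g\neq\mathfrak{sl}(2)$, \eqref{Serre2} follows from \eqref{Serre1} and the Jacobi identity \cite{ISST}.

For $\mathfrak{sl}(2)$ we complexify and rescale so that $\gamma_{AB}=\delta_{AB}$ and $f_{ABC}=\epsilon_{ABC}$. Then $M_n=q_n\times{}$, and \eqref{lowP} gives
\[
\{q_1(X),q_1(Y)\}=p\cdot(X\times Y)\,,\qquad p=q_2+\tfrac1{12}|q_0|^2q_0\,.
\]
Put $\mathsf n=q_1\times q_0$ and $\Sigma=(\mathsf n\cdot X)(q_0\cdot Y)+(\mathsf n\cdot Y)(q_0\cdot X)$. The operators $M_3$ and $M_0M_1M_0$ are antisymmetric, and $M_1M_0^2=\mathsf n\,q_0^{\mathsf T}-|q_0|^2M_1$. Also $\{|q_0|^2,q_1(Y)\}=2\,\mathsf n\cdot Y$. Hence
\begin{equation}
\{p(X),q_1(Y)\}+\{p(Y),q_1(X)\}=\tfrac1{12}\Sigma+\tfrac2{12}\Sigma=\tfrac14\Sigma\,.
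\end{equation}
Because $a^{ABE}{}_{PQR}\,q_0^Pq_0^Qq_1^R=\epsilon^{ABF}q_0^F\,\mathsf n^E$, this is \eqref{Serre2} for $X=t_A\times t_B$ and $Y=t_C\times t_D$.

\subsection{Independence of the charges}\label{app:indep}

We prove Theorem \ref{thm:limit}(c). Each field in $\Lax$ carries at least one power of $1/u$. On a family as in (iv), $q_n$ is therefore a polynomial in $s$ of degree at most $n+1$. Its coefficient of $s^{n+1}$ involves only $\mathcal J$, and equals the coefficient $\bar q_n$ of $u^{-n-1}$ in
\begin{equation}\label{products}
\log\bigl(e^{X_p/u}\cdots e^{X_1/u}\bigr)\,.
\end{equation}
Suppose that a non-zero polynomial in $q_0,\dots,q_m$ vanishes on phase space. Give $q_n$ weight $n+1$, and let $\mathcal P\neq0$ be its component of highest weight. The leading power of $s$ shows that $\mathcal P(\bar q_0,\dots,\bar q_m)=0$ for every product in \eqref{products}.

Modulo $u^{-m-2}$, these products form the subgroup generated by the one-parameter subgroups $e^{tX/u}$ with $X\in\mathcal C$. This is the connected Lie subgroup whose Lie algebra is generated by $u^{-1}\mathcal C$. Since $\mathcal C$ spans $\g$ and $[\g,\g]=\g$, that algebra is all of $\bigoplus_{n=0}^mu^{-n-1}\g$. It is nilpotent, and the exponential is a bijection onto the truncated group. So $(\bar q_0,\dots,\bar q_m)$ takes every value in $\g^{m+1}$, and $\mathcal P=0$, a contradiction.

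\section{Details about the Poisson brackets}\label{app:C}

\subsection{Coset models}\label{app:coset}

\paragraph{The bracket of $L$.} The $R$-matrix of $L$ is known \cite{Lacroix}. We verify it here in the variable $u$. Put $V=\Pi+\kappa\nu j$ and $\ell(u)=j+V/u$, so that $L=e^{-\nu}\ell$. From \eqref{canonical},
\[
\{V_1,j_2\}=\{j_1,V_2\}=\Xi:=[C,j_1]\,\delta-C\,\delta'\,,\qquad\{V_1,V_2\}=[C,\Pi_1]\,\delta+\kappa(\nu_1+\nu_2)\,\Xi\,.
\]
Project onto $\g^{(k)}\otimes\g^{(l)}$, and write $(k+l)/N=p+\epsilon$ with $0\leq p<1$ and $\epsilon\in\{0,1\}$. The projection of $[C,X_1]$ involves only the component of $X$ on which $\nu=p$. The projection of $C$ vanishes unless $p=0$. Hence $\{V_1,V_2\}=[C,V_1]\delta+\kappa\epsilon\,\Xi$ on this subspace, and
\begin{equation}\label{ellell}
\{\ell_1(u),\ell_2(v)\}=\frac{(u+v+\kappa\epsilon)\,\Xi+[C,V_1]\,\delta}{uv}\,.
\end{equation}
Now take the right-hand side of \eqref{Maillet} for $L$ and $R^0$, project it in the same way, and multiply by $e(u)^{k/N}e(v)^{l/N}$. Using $u\,e(u)^\epsilon=u+\kappa\epsilon$, the result is
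\begin{equation}
\frac{u+\kappa\epsilon}{v(u-v)}\Bigl(\Xi+\frac{[C,V_1]\,\delta}{u}\Bigr)+\frac{v+\kappa\epsilon}{u(v-u)}\Bigl(\Xi+\frac{[C,V_1]\,\delta}{v}\Bigr)\,,
\end{equation}
which equals \eqref{ellell}.

\paragraph{The bracket of $\Lax$.} Let $\nabla_1=\partial_\sigma+\ad L_1(\sigma;u)$ and $\nabla_2=\partial_{\sigma'}+\ad L_2(\sigma';v)$. The Maillet form \eqref{Maillet} is equivalent to
\[
\{L_1,L_2\}=-\nabla_1\bigl(R^0_{12}(u,v)\,\delta\bigr)+\nabla_2\bigl(R^0_{21}(v,u)\,\delta\bigr)\,,
\]
and the same rewriting holds for a $\sigma$-dependent $R$. From \eqref{canonical},
\[
g_1^{-1}\{g_1,L_2(v)\}=-R^0_{12}(\infty,v)\,\delta\,,\qquad g_2^{-1}\{L_1(u),g_2\}=R^0_{21}(\infty,u)\,\delta\,.
\]
The variation of the gauge transform is $\delta\Lax=\Ad_g\bigl(\delta L-\nabla(g^{-1}\delta g)\bigr)$. Therefore
\begin{equation}
\begin{aligned}
\{\Lax_1,\Lax_2\}=\Ad_{g(\sigma)}\otimes\Ad_{g(\sigma')}\Bigl[&-\nabla_1\bigl((R^0_{12}(u,v)-R^0_{12}(\infty,v))\,\delta\bigr)\\
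&+\nabla_2\bigl((R^0_{21}(v,u)-R^0_{21}(\infty,u))\,\delta\bigr)\Bigr]\,.
\end{aligned}
\end{equation}
Since $\Ad_g\circ\nabla=(\partial_\sigma+\ad\Lax)\circ\Ad_g$, this is \eqref{Maillet} with the matrix \eqref{cosetR}.

\subsection{The ordered bracket of the PCM}\label{app:ordering}

For the PCM $\varphi=1-z^{-2}$. With $\mathcal D=(z^2-1)(w^2-1)$ we have
\[
r=\frac{2z^2w^2-z^2-w^2}{2(z-w)\,\mathcal D}\;C\,,\qquad S=S^{BA}+S^{AB}\,,\qquad S^{BA}=\frac{z\,C}{\mathcal D}\,,\qquad S^{AB}=\frac{w\,C}{\mathcal D}\,.
\]
The term $S^{BA}$ comes from $\{B_1(\sigma),A_2(\sigma')\}$, so the ordering makes its $\sigma$-range the larger one. For $S^{AB}$ the $\sigma'$-range is larger. The integrand multiplying $\delta'$ is
\[
F=-T_1(\sigma_+,\sigma)\,T_2(\sigma_+,\sigma')\,S\,T_1(\sigma,\sigma_-)\,T_2(\sigma',\sigma_-)\,,
\]
for which $F(\sigma_+,\sigma_+)-F(\sigma_-,\sigma_-)=[T_1T_2,S]$. The regions between the two cutoffs do not change the transport matrices in the limit, because the currents are integrable. By \eqref{corner}, the ordered bracket is $[T_1T_2,\,r-\frac12S^{BA}+\frac12S^{AB}]$. Thus
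\begin{equation}
f_\pm=\frac{z^2w^2-z^2-w^2+zw}{(z-w)\,\mathcal D}\,.
\end{equation}
Finally, $1/(u(z)-u(w))=zw/((z-w)(zw-1))$, and
\[
(z^2w^2-z^2-w^2+zw)(zw-1)-zw\,\mathcal D=(z-w)^2\,.
\]
This gives \eqref{ford}.

\end{document}
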